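\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Open Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\rk}{\operatorname{rk}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Centerpoints and Tverberg partitions \\ in oriented matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The colorful Carath\'eodory theorem holds in every oriented matroid, in its convex form (Holmsen) and in its conic form (Cho, Lee, and Meunier). Its best-known consequence, Tverberg's theorem, was extended to oriented matroids of rank three by Roudneff in 1988. We show that Tverberg's theorem fails in every higher rank, and that no increase in the number of elements repairs it: {\em In every rank at least four, there are arbitrarily large uniform acyclic oriented matroids all of whose single-element extensions have Tukey depth at most four.} No extension of such an oriented matroid lies in the convex hulls of five disjoint sets. The centerpoint theorem, the first selection lemma, and the weak $\varepsilon$-net theorem fail as well, whatever the constants.

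A second construction shows that, in rank $d+1$, Tverberg's number $(r-1)(d+1)+1$ of elements does not guarantee $r$ parts for any $d\geq 3$ and $r\geq 3$, with the possible exception of $d=r=3$.
\end{abstract}

\maketitle

\section{Introduction}

Much of combinatorial convexity is organized around a theorem of Tverberg~\cite{Tve}. It reads: {\em Any $(r-1)(d+1)+1$ points of $\R^d$ can be split into $r$ sets whose convex hulls have a common point.} It contains Rado's centerpoint theorem~\cite{Rado}: {\em For any $n$ points of $\R^d$, there is a point $p$ such that every halfspace containing $p$ contains at least $n/(d+1)$ of them.} Combined with B\'ar\'any's colorful Carath\'eodory theorem~\cite{Bar}, it yields the first selection lemma and the existence of weak $\varepsilon$-nets~\cite{ABFK,Bar}. We refer to~\cite{BS} for a survey. This paper asks whether these theorems depend on coordinates or only on the combinatorics of separation by hyperplanes, that is, whether they hold in oriented matroids. The notions we need are recalled in Section~\ref{sec:om}.

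There were two good reasons to expect that they do. First, Roudneff~\cite{Rou} proved Tverberg's theorem for pseudoconfigurations of points in the plane, which represent the acyclic oriented matroids of rank three. Second, Tverberg's theorem is a short consequence of the colorful Carath\'eodory theorem, by Sarkaria's tensor argument~\cite{Sar,BO}, and the latter theorem does hold in all oriented matroids. This was proved by Holmsen~\cite{Hol}, and the conic version was obtained recently by Cho, Lee, and Meunier~\cite{CLM}. Sarkaria's argument itself uses coordinates, however, and to our knowledge the status of Tverberg's theorem in ranks four and higher has remained open since Roudneff's work.

The common point in Tverberg's theorem is usually not one of the given points, so it has to be added to the oriented matroid. A {\em point} of an oriented matroid $\M$ on $E$ is a new element $p$, not a loop, in a single-element extension of $\M$. It lies in the {\em convex hull} $\conv(A)$ of a set $A\subseteq E$ if the extension has a circuit whose negative part is $\{p\}$ and whose positive part is contained in $A$. The {\em depth} of $p$ is the least number of elements of $E$ that are positive in a covector of the extension that is positive at $p$. For a configuration in $\R^d$ and a point of $\R^d$, these are the ordinary convex hull and the Tukey depth. A point in the convex hulls of $r$ disjoint sets has depth at least $r$.

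A realizable acyclic oriented matroid of rank $d+1$ with $n$ elements has a point of depth at least $n/(d+1)$. Our main result is that, without realizability, the depth need not grow with $n$ at all.

\begin{theorem}\label{thm:main}
Let $d\geq 3$ and $n\geq d+5$. There is a uniform acyclic oriented matroid of rank $d+1$ with $n$ elements all of whose points have depth at most four.
\end{theorem}

By Roudneff's theorem, four is the least rank in which this can happen. In rank four our examples are matroid polytopes, so their elements are both in general position and in convex position. The theorem rules out every quantitative weakening of the classical statements.

\begin{corollary}\label{cor:main}
Let $\M$ be an oriented matroid on $E$ as in Theorem~\ref{thm:main}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \textup{(No Tverberg partition.)} No point of $\M$ lies in the convex hulls of five disjoint sets.
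\item \textup{(No Helly theorem.)} Among the sets $\conv(A)$ with $|A|=n-4$, any fewer than $n/4$ have a common point, but no point lies in all of them.
\item \textup{(No selection lemma.)} A point of $\M$ lies in the convex hulls of at most $4\binom{n-1}{d}$ of the $\binom{n}{d+1}$ subsets of size $d+1$.
\item \textup{(No weak $\varepsilon$-net.)} If a set of points of $\M$ meets $\conv(A)$ for every $A$ with $|A|\geq n/2$, then it has more than $n/8$ members.
\end{enumerate}
\end{corollary}

The proof of Theorem~\ref{thm:main}, given in Section~\ref{sec:main}, places the elements along a helix on a cylinder and prescribes a sequence of halfspaces that creeps from one end of the cylinder to the other. Each halfspace is obtained from the preceding one by a rotation about a line, towards a halfspace with at most four elements. A point of depth at least five that avoids one halfspace of the sequence therefore avoids the next. It avoids the first, which has only two elements, and it cannot avoid the last, whose opposite has only two elements. Such a sequence can be seen as an unrolled version of the directed cycles in the non-Euclidean oriented matroid programs of Edmonds, Fukuda, and Mandel~\cite{Fuk,Man}.

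The difficulty is to find an oriented matroid that has these halfspaces. We draw them as pseudocircles on a sphere and complete the drawing by means of a theorem of Snoeyink and Hershberger~\cite{SH}. The idea of obtaining oriented matroids of rank four from generalized circles appears in the work of Santos~\cite{San} on convex distance functions, and was developed into a representation theorem by Miyata~\cite{Miy}.

Theorem~\ref{thm:main} says nothing about three or four parts. It also leaves room for a weaker reading of Tverberg's theorem, in which the elements that are not needed in any part may be deleted before the common point is added. Our second result, proved in Section~\ref{sec:vamos} with a variant of the V\'amos matroid, addresses both issues.

\begin{theorem}\label{thm:exact}
Let $d\geq 3$ and $r\geq 3$, with $(d,r)\neq(3,3)$. There is an acyclic oriented matroid of rank $d+1$ with $(r-1)(d+1)+1$ elements that has no point in the convex hulls of $r$ disjoint sets. If $r\geq 4$, it can be chosen so that none of its restrictions has such a point either.
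\end{theorem}

These examples are not uniform. For $d\leq 1$ or $r\leq 2$, an oriented matroid with these parameters is realizable, and the case $d=2$ is Roudneff's. The validity of Tverberg's theorem for oriented matroids is thus decided for every pair $(d,r)$ but one. We were not able to settle that pair, nor to lower the constant in Theorem~\ref{thm:main}.

\begin{question}
Does every acyclic oriented matroid of rank four with nine elements have a point in the convex hulls of three disjoint sets? If not, does any number of elements suffice?
\end{question}

When deletions are allowed, some number of elements does suffice for $r$ parts, at least in the uniform case. Indeed, by Ramsey's theorem a large uniform oriented matroid has a large alternating, and hence realizable, restriction.

\begin{question}
In fixed rank, and with deletions allowed, does a number of elements linear in $r$ suffice?
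\end{question}

\section{Background on oriented matroids}\label{sec:om}

The facts on oriented matroids quoted in this section can be found in Chapter~3 and Section~4.1 of the book~\cite{BLSWZ}.

\subsection{Fundamental notions}

For a sign vector $X\in\{+,-,0\}^E$, we write $X^+$ and $X^-$ for its positive and negative parts, and we identify $X$ with the pair $(X^+,X^-)$. A {\em completion} of $X$ is obtained by replacing each zero with $+$ or $-$. The composition $X\circ Y$ is obtained by replacing each zero of $X$ with the corresponding entry of $Y$. Two sign vectors are {\em orthogonal} if their entrywise product is zero or takes both nonzero signs.

The {\em covectors} of an oriented matroid $\M$ on $E$ are the sign vectors orthogonal to all its circuits. They are closed under negation and composition, and they satisfy the following elimination property.
\begin{quote}
If $X,Y$ are covectors with $X(e)=-Y(e)\neq 0$, then there is a covector $Z$ with $Z(e)=0$ such that $Z(f)=(X\circ Y)(f)$ for every $f$ at which $X$ and $Y$ do not have opposite nonzero signs.
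\end{quote}
We say that $Z$ is obtained by {\em eliminating} $e$ between $X$ and $Y$. The zero set of a covector is a flat of the underlying matroid, and the {\em cocircuits} are the covectors whose zero set is a hyperplane. We write $\rk$ and $\cl$ for rank and closure. The oriented matroid is {\em acyclic} if the all-positive sign vector is a covector, or equivalently if it has no positive circuit.

The covectors of the restriction of $\M$ to $U\subseteq E$ are the restrictions to $U$ of the covectors of $\M$. The covectors of the contraction $\M/e$ are those of $\M$ that vanish at $e$, with this entry removed.

\subsection{Points and depth}

Let $p$ be a point of $\M$. Every covector $Y$ of $\M$ is the restriction of at least one covector of the extension, which we call a {\em lift} of $Y$. Since $p$ is not a loop, some covector of the extension is positive at $p$.

\begin{lemma}\label{lem:depth}
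Suppose that $(A_1,\{p\}),\dots,(A_r,\{p\})$ are circuits of the extension, with $A_1,\dots,A_r$ pairwise disjoint. Then $p$ has depth at least $r$. Moreover, if $Y$ is a covector of $\M$ with $|Y^+|\leq r-1$ and $|Y^-|\leq r-1$, then every lift of $Y$ vanishes at $p$, and each $A_i$ meets both or neither of $Y^+$ and $Y^-$.
\end{lemma}

\begin{proof}
By orthogonality, a covector that is positive at $p$ is positive at some element of each $A_i$. This bounds the depth. Applied to a lift of $Y$ and to its negative, it shows that the lift vanishes at $p$. The last assertion is the orthogonality of this lift and $(A_i,\{p\})$.
\end{proof}

\subsection{Uniform oriented matroids}

An oriented matroid of rank $\rho$ is {\em uniform} if all its subsets of size $\rho$ are bases. Every set of $\rho-1$ elements is then the zero set of exactly two opposite covectors, and no nonzero covector has more zeros. We shall use the following special case of the orthogonality axiom of Bland and Las Vergnas~\cite{BL}, \cite[Theorem~3.4.3]{BLSWZ}.

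\begin{proposition}\label{prop:orth}
Let $V$ be a finite set with at least five elements. For every $5$-subset $K$ of $V$, let $C_K$ be a sign vector with support $K$, and for every $3$-subset $\tau$, let $Y_\tau$ be a sign vector with zero set $\tau$. If every $C_K$ is orthogonal to every $Y_\tau$, then the $\pm C_K$ are the circuits of a uniform oriented matroid of rank four on $V$.
\end{proposition}

\subsection{Pseudocircles}

An {\em arrangement of pseudocircles} is a finite family of simple closed curves on the sphere $\Sph^2$, any two of which are disjoint or meet in exactly two points, where they cross. All curves are piecewise smooth. After a small perturbation, we may always assume that crossings are transversal and that no three curves share a point. The next statement is a special case of the extension theorem of Snoeyink and Hershberger, the analogue for pseudocircles of Levi's enlargement lemma.

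\begin{theorem}[Snoeyink and Hershberger~\cite{SH}]\label{thm:SH}
Given an arrangement of pseudocircles and three points lying on none of its curves, there is a simple closed curve through the three points whose addition leaves an arrangement of pseudocircles.
\end{theorem}

We need two more classical facts. In every generic drawing of $K_5$ on the sphere, two edges without a common end cross an odd number of times; this is the Hanani--Tutte theorem for $K_5$~\cite{Tut}. On a compact hyperbolic surface with geodesic boundary, every noncontractible simple closed curve is isotopic to a simple closed geodesic, and two distinct simple closed geodesics have the least number of crossings allowed by their isotopy classes~\cite[Section~1.2]{FM}.

\section{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}}\label{sec:main}

Sections~\ref{subsec:circles} and~\ref{subsec:caps} give a general way to build an oriented matroid of rank four with prescribed covectors out of a planar graph. We apply it in Section~\ref{subsec:cylinder} and bound the depth in Section~\ref{subsec:proof}.

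\subsection{From pseudocircles to oriented matroids}\label{subsec:circles}

Let $\Gamma$ be an arrangement of pseudocircles, and let $V$ be a finite set of points lying on none of its curves. A {\em disc} of $\Gamma$ is either of the two open discs bounded by one of its curves. A sign vector on $V$ without zeros is {\em cut out} by $\Gamma$ if its positive part is the intersection of $V$ with a disc of $\Gamma$.

\begin{proposition}\label{prop:circles}
If $|V|\geq 5$, there is a uniform oriented matroid of rank four on $V$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every circuit has two elements of one sign and three of the other.
\item Every sign vector all of whose completions are cut out by $\Gamma$ is a covector.
\end{enumerate}
\end{proposition}

Property~(i) says that the oriented matroid is a matroid polytope. In particular, it is acyclic. The parity argument in the proof is a standard one for pseudodiscs; see~\cite{BPR}.

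\begin{proof}
We first enlarge $\Gamma$, treating the $3$-subsets $\tau$ of $V$ one after the other. By Theorem~\ref{thm:SH}, a curve $\gamma$ through $\tau$ can be added to the current arrangement. After a small perturbation, it avoids $V\setminus\tau$. Let $Y_\tau$ be the sign vector that is zero on $\tau$, positive on one side of $\gamma$, and negative on the other.

Take a thin annulus $\Sph^1\times[-1,1]$ around $\gamma=\Sph^1\times\{0\}$ that contains no point of $V\setminus\tau$ and that the other curves traverse along fibers $\{\theta\}\times[-1,1]$. Replace $\gamma$ with the graphs of eight small generic functions of the form $\theta\mapsto\alpha_0+\alpha_1\cos\theta+\alpha_2\sin\theta$, one for each sign pattern at the three points of $\tau$. Each graph crosses the other curves as often as $\gamma$ does, and two graphs cross at most twice. We thus have again an arrangement of pseudocircles that avoids $V$, and it cuts out all eight completions of $Y_\tau$. Let $\Gamma'\supseteq\Gamma$ be the arrangement obtained once all triples have been treated.

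We claim that every $5$-subset $K$ of $V$ contains a pair that is not the intersection of $K$ with a disc of $\Gamma'$. Otherwise, choose for each pair $\{a,b\}\subseteq K$ a disc $D_{ab}$ with $D_{ab}\cap K=\{a,b\}$, and join $a$ to $b$ by a generic arc $\alpha_{ab}$ in $D_{ab}$. Consider two disjoint pairs $\{a,b\}$ and $\{c,e\}$. The boundaries of $D_{ab}$ and $D_{ce}$ cross at most twice, so $D_{ab}\setminus\overline{D_{ce}}$ is connected. We can therefore close $\alpha_{ab}$ into a loop by an arc in $D_{ab}\setminus\overline{D_{ce}}$, and likewise close $\alpha_{ce}$ by an arc in $D_{ce}\setminus\overline{D_{ab}}$. The two loops meet only where $\alpha_{ab}$ and $\alpha_{ce}$ do, and two loops on the sphere cross an even number of times. So the arcs form a drawing of $K_5$ that contradicts the Hanani--Tutte theorem. This proves the claim.

For each $K$, choose such a pair $\{a,b\}$ and set $C_K=(\{a,b\},K\setminus\{a,b\})$. The family of sign vectors cut out by $\Gamma'$ is closed under negation, so none of them agrees on $K$ with $C_K$ or with $-C_K$. On the other hand, a sign vector that is not orthogonal to $C_K$ has a completion that agrees on $K$ with $C_K$ or with $-C_K$. Hence a sign vector whose completions are all cut out by $\Gamma'$ is orthogonal to every $C_K$. This applies to the $Y_\tau$, so the $\pm C_K$ are the circuits of an oriented matroid by Proposition~\ref{prop:orth}. It also gives~(ii).
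\end{proof}

\subsection{Caps in plane graphs}\label{subsec:caps}

Let $G$ be a $2$-connected graph with vertex set $V$, drawn on the sphere without crossings. A set of vertices is {\em connected} if it is empty or induces a connected subgraph. A {\em cap} is a set $A$ such that $A$ and $V\setminus A$ are both nonempty and connected. By planar duality, the edges leaving a cap $A$ form a cycle of the dual graph. In other words, there is a simple closed curve $\gamma_A$ separating $A$ from $V\setminus A$ that crosses each edge leaving $A$ once, meets no other edge, and passes through each face at most once. This curve orders the edges leaving $A$ cyclically, and it is unique up to isotopy in $\Sph^2\setminus V$.

Two caps $A$ and $B$ are {\em compatible} if $\gamma_A$ and $\gamma_B$ can be drawn with at most two crossings. This relation is symmetric and is not affected by complementing either cap.

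\begin{lemma}\label{lem:compatible}
Two caps $A$ and $B$ are compatible under either of the following conditions.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The cyclic sequence of edges leaving $A$ splits into two intervals, possibly empty, such that the first contains all those with both ends in $B$ and the second contains all those with no end in $B$.
\item One of the sets $A\cap B$ and $V\setminus(A\cup B)$ is connected, and one of the sets $A\setminus B$ and $B\setminus A$ is connected.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume~(a). Identify each face with a convex polygon and draw the two curves as chords in the faces. On an edge that leaves both $A$ and $B$, we may choose the order of the two crossing points. We do so in such a way that $\gamma_A$ crosses all edges of the first interval on the side of $\gamma_B$ that contains $B$, and all edges of the second interval on the other side. The curves cross in a face only if the chord of $\gamma_A$ has its ends on different sides of $\gamma_B$, and they then cross once there. This happens in at most two faces.

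Assume~(b). After exchanging and complementing the caps if needed, we may suppose that $A\cap B$ and $A\setminus B$ are connected. If~(a) fails, there are four edges $e_1,e_2,e_3,e_4$ leaving $A$, in this cyclic order, such that $e_1$ and $e_3$ have both ends in $B$ while $e_2$ and $e_4$ have no end in $B$. Join $e_1$ to $e_3$ through $A\cap B$, and $e_2$ to $e_4$ through $A\setminus B$. This gives two disjoint arcs in a disc bounded by $\gamma_A$ whose ends alternate along the boundary, which is impossible.
\end{proof}

\begin{lemma}\label{lem:geodesic}
Let $|V|\geq 3$. For every family of pairwise compatible caps, there is an arrangement of pseudocircles avoiding $V$ that cuts out $(A,V\setminus A)$ for each cap $A$ of the family.
\end{lemma}

\begin{proof}
Remove a small open disc around each vertex and give the remaining surface a hyperbolic metric with geodesic boundary. Replace each $\gamma_A$ with the geodesic in its isotopy class, which splits $V$ in the same way. Any two distinct geodesics obtained in this way cross at most twice.
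\end{proof}

\subsection{A family of caps on a cylinder}\label{subsec:cylinder}

For $t\in\Z$, we define four sign vectors $P_t,Q_t,R_t,S_t$ on $\Z$. They are negative wherever the following table does not make them zero or positive.
\[
\begin{array}{c|l|l}
 & \text{zero set} & \text{positive part}\\ \hline
P_t & \{t-3,\,t-2,\,t+3\} & (-\infty,t]\setminus\{t-3,t-2\}\\
Q_t & \{t-2,\,t+3,\,t+4\} & (-\infty,t]\setminus\{t-2\}\\
R_t & \{t-2,\,t+3\} & \{t-3,\,t,\,t+1,\,t+4\}\\
S_t & \{t-3,\,t+3\} & \{t\}
\end{array}
\]
Here and below, intervals are intervals of integers. The goal of this subsection is the following statement.

\begin{proposition}\label{prop:helix}
For every $n\geq 8$, there is a uniform matroid polytope of rank four on $[1,n]$ whose covectors include the restrictions of $P_t,R_t,Q_t,S_{t+1},P_{t+1}$ for all $t\in[4,n-4]$.
\end{proposition}

Let $G_\infty$ be the graph on $\Z$ in which two integers are adjacent if they differ by $1$, $3$, or~$4$. It is the image, under the map $(i,j)\mapsto i+3j$, of the triangular lattice on $\Z^2$ with edge directions $(1,0)$, $(0,1)$, and $(1,1)$. It therefore triangulates an infinite cylinder, with triangles $\{s,s+1,s+4\}$ and $\{s,s+3,s+4\}$. We call the three residue classes modulo $3$ the {\em columns} $0$, $1$, and $2$. Each of them induces a path.

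The positive part of a completion of $R_t$ or $S_t$ is called a {\em small set} with {\em base} $t$, of type $R$ or $S$ respectively. A set of type $S$ is a segment of one column. A set of type $R$ consists of two segments, in the columns of $t$ and $t+1$, each with two or three vertices. The positive part of a completion of $P_t$ or $Q_t$ is called a {\em large set} with base $t$. The large sets with base $0$ are the sets
\begin{equation}\label{eq:large}
\bigl((-\infty,0]\setminus W\bigr)\cup U,\qquad W\subseteq\{-3,-2\},\quad U\subseteq\{3,4\},\quad\text{with $-3\notin W$ or $4\notin U$.}
\end{equation}
The reflection $s\mapsto 1-s$ is an automorphism of $G_\infty$. It maps small sets to small sets, and it maps the complement of a large set with base $0$ to a large set with base $0$.

\begin{lemma}\label{lem:connected}
In $G_\infty$, every small or large set is connected and has a connected complement. Any two such sets $A$ and $B$ satisfy condition~\textup{(b)} of Lemma~\ref{lem:compatible}, with $V=\Z$, unless they form a translate of the pair
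\begin{equation}\label{eq:exception}
(-\infty,-3]\cup\{-1,0,4\}\qquad\text{and}\qquad(-\infty,-4]\cup\{-2,-1,0,3\}.
\end{equation}
\end{lemma}

\begin{proof}
Small sets are clearly connected. The complement of a small set contains a whole column, and every vertex outside a column has a neighbor in it. A large set with base $0$ contains $(-\infty,-4]$ and $0$. Each of its vertices $s\leq 0$ is adjacent to $s-4$, and $3$ and $4$ are adjacent to $0$. It is thus connected, and so is its complement, by reflection. We now turn to pairs.

\smallskip
\noindent{\em Two small sets.} Suppose first that $A$ and $B$ have at most one column in common. Then $A\cap B$ is empty or a segment of a column. If one of the sets, say $A$, has type $S$, then $A\setminus B$ is connected unless $B$ consists of the middle vertex of $A$, in which case $B\setminus A$ is empty. If both have type $R$, then $A\setminus B$ contains one of the two segments of $A$. Every vertex of the other segment has a neighbor in it, because for base $0$ we have the edges
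\[
\{-3,1\},\ \{0,1\},\ \{3,4\}\qquad\text{and}\qquad\{-2,-3\},\ \{1,0\},\ \{4,0\}.
\]
So $A\setminus B$ is connected.

Suppose now that they have two columns in common. We may assume that $A$ has base $0$ and that $B$ has base $3k$ with $k\geq 0$. If $k=0$, then $A\cap B$ is a small set, and one of the two differences has at most one element. If $k=1$, then $A\cap B$ contains $0$ and is contained in $\{0,1,3,4\}$, while $A\setminus B$ contains $-3$ and is contained in $\{-3,-2,1\}$. If $k\geq 2$, then $A\cap B\subseteq\{3,4\}$, and $A\setminus B$ contains $-3$ and $0$, to one of which every other vertex of $A$ is adjacent. All these sets are connected.

\smallskip
\noindent{\em A small set $A$ and a large set $B$.} We may assume that $B$ is as in~\eqref{eq:large}. It suffices to prove that $A\setminus B$ or $B\setminus A$ is always connected. Applying this to the reflections of $A$ and $\Z\setminus B$ then gives the other half of~(b).

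Suppose that there is no $a\in A\setminus B$ with $a+3\in A\cap B$. Then $A\setminus B$ consists of a final part of each segment of $A$. For a set of type $R$ with base $t$, the last vertices of the two segments are $t+4$ and one of $t,t+3$, and they are adjacent. So $A\setminus B$ is connected.

Suppose next that there is such an $a$. By~\eqref{eq:large}, either $a=-3$, and then $4\notin B$, or $a=1$, and then $4\in A$. In both cases $4\notin B\setminus A$. Every vertex of $B$ other than $4$ lies on or has a neighbor on the path $\dots,-7,-4,-1$, which is the part of $B$ in column $2$. Hence $B\setminus A$ is connected if $A$ avoids column $2$. Otherwise $A$ has type $R$, and since it contains $a$ and $a+3$, only four cases remain. In each of them, the set displayed is connected.
\[
\begin{array}{r|r|l}
a & \text{base of }A & \\ \hline
-3 & -4 & A\setminus B=\{-3\}\\
-3 & -1 & B\setminus A=(-\infty,-5],\text{ possibly with }-2\\
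1 & 1 & A\setminus B=\{1,2,5\},\text{ possibly with }-2\\
1 & 4 & A\setminus B=\{1,5,8\},\text{ possibly with $2$ and $7$}
\end{array}
\]

\smallskip
\noindent{\em Two large sets.} We may assume that $A$ has base $0$ and that $B$ has base $k\geq 0$. The set $A\cap B$ contains $(-\infty,-4]$, and each of its vertices $s\leq 0$ is adjacent to $s-4$. Its only possible positive vertices are $3$ and $4$. If $3\in B$, then $k=0$ or $k\geq 3$, so the neighbor $-1$ of $3$ is in $A\cap B$. If $4\in B$, then $k\leq 1$ or $k\geq 4$, so the neighbor $0$ of $4$ is in $A\cap B$. Thus $A\cap B$ is connected.

If $k\geq 4$, then $A\setminus B\subseteq\{k-3,k-2\}$. If $k=3$, then $A\setminus B\subseteq\{0,4\}$. If $k\in\{1,2\}$, then $B\setminus A$ consists of $[1,k]$, of some of the neighbors $-3,-2$ of $1$, and of some of the neighbors $k+3,k+4$ of $k$. All these sets are connected.

If $k=0$, the two differences are disjoint subsets of $\{-3,-2,3,4\}$. If neither is connected, each consists of one negative and one positive vertex. Say $4\in A\setminus B$. Then $-3\in A$ by~\eqref{eq:large}, so $A\setminus B=\{-3,4\}$ and $B\setminus A=\{-2,3\}$. This is the pair~\eqref{eq:exception}.
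\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:helix}]
Let $G$ be the subgraph of $G_\infty$ induced by $V=[-10,n+10]$. It is $2$-connected, and closing the two ends of the cylinder gives a drawing of $G$ on the sphere. Consider the positive parts of all completions of the sign vectors in the statement.

Each of these sets contains all or none of $(-\infty,0]$, and all or none of $[n+1,\infty)$. The same is true of any set formed from them by Boolean operations. If such a set is connected in $G_\infty$, then its intersection with $V$ is connected in $G$, since a path can leave and reenter $V$ at a given end only through the four outermost vertices there, which are connected among themselves. By Lemmas~\ref{lem:connected} and~\ref{lem:compatible}, the intersections of our sets with $V$ are therefore caps, and any two of them are compatible, except possibly for the translates of~\eqref{eq:exception}.

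For that pair we check condition~(a). Let $A$ be the first set in~\eqref{eq:exception} and $B$ the second. Following the triangles, we find that the edges leaving $A$ are, in cyclic order,
\[
\begin{array}{lllllll}
\{-3,-2\}, & \{-6,-2\}, & \{-5,-2\}, & \{-1,-2\}, & \{-1,2\}, & \{-1,3\}, & \{0,3\},\\
\{4,3\}, & \{4,7\}, & \{4,8\}, & \{4,5\}, & \{4,1\}, & \{0,1\}, & \{-3,1\}.
\end{array}
\]
Those with both ends in $B$ are in the first row, and those with no end in $B$ are in the second. So this pair is compatible too.

Lemma~\ref{lem:geodesic} and Proposition~\ref{prop:circles} now give a uniform matroid polytope of rank four on $V$ with the required covectors. We restrict it to $[1,n]$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with $d=3$. Let $\M$ be given by Proposition~\ref{prop:helix}, and regard the sign vectors as restricted to $[1,n]$. For $t\in[4,n-4]$, their values at an element $s$ are as follows.
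\[
\begin{array}{l|cccccccccc}
s-t & \leq -4 & -3 & -2 & -1 & 0 & 1 & 2 & 3 & 4 & \geq 5\\ \hline
P_t     & + & 0 & 0 & + & + & - & - & 0 & - & -\\
R_t     & - & + & 0 & - & + & + & - & 0 & + & -\\
Q_t     & + & + & 0 & + & + & - & - & 0 & 0 & -\\
S_{t+1} & - & - & 0 & - & - & + & - & - & 0 & -\\
P_{t+1} & + & + & 0 & 0 & + & + & - & - & 0 & -
\end{array}
\]

Suppose that $\M$ has a point $p$ of depth at least five. Since $R_t$ has four positive elements, every lift of $R_t$ is nonpositive at $p$. Every lift of $S_{t+1}$ is negative at $p$. Indeed, otherwise its composition with a covector that is positive at $p$ would be positive at $p$ and at no more than three elements of $\M$.

We claim that if $P_t$ has a lift that is nonpositive at $p$, then $P_{t+1}$ has a lift that is negative at $p$. Eliminate $t+4$ between this lift of $P_t$ and a lift of $R_t$. The result vanishes at $t-2$, $t+3$, and $t+4$, is positive at $t$, and is nonpositive at $p$. As $\M$ is uniform of rank four, it is a lift of $Q_t$. Now eliminate $t-1$ between this covector and a lift of $S_{t+1}$. The result vanishes at $t-2$, $t-1$, and $t+4$, and it is negative at $t+2$ and at $p$. By uniformity again, it is a lift of $P_{t+1}$. This proves the claim.

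The positive part of $P_4$ is $\{3,4\}$, so its lifts are nonpositive at $p$. By the claim, $P_{n-3}$ has a lift that is negative at $p$. But the negative part of $P_{n-3}$ is $\{n-2,n-1\}$. The opposite of this lift thus shows that $p$ has depth at most two, a contradiction.

We proceed by induction on $d$, raising the rank and the number of elements by one at each step. Let $\M$ have the required properties. Extend its dual by an element $e$ in general position, for instance lexicographically~\cite[Section~7.2]{BLSWZ}, and dualize again. This gives a uniform oriented matroid $\N$ of rank $\rk(\M)+1$ with $\N/e=\M$. The all-positive and all-negative covectors of $\M$ are covectors of $\N$ that vanish at $e$. Composing the first with a covector that is positive at $e$ shows that $\N$ is acyclic.

Let $p$ be a point of $\N$, in an extension $\N'$. If $p$ is not a loop of $\N'/e$, then it is a point of $\M$. So some covector of $\N'$ vanishes at $e$, is positive at $p$, and has at most four other positive elements. If $p$ is a loop of $\N'/e$, then $\N'$ has a covector that vanishes at $e$ and $p$ and is negative elsewhere. Its composition with a covector that is positive at $p$ shows that $p$ has depth at most one.
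\end{proof}

\subsection{Proof of Corollary~\ref{cor:main}}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For each point $p$, there is a covector that is positive at $p$ and whose set $T_p$ of positive elements in $E$ has size at most four. By orthogonality, $T_p$ meets every set $A$ with $p\in\conv(A)$. This gives~(i) and~(iii), and it shows that $p\notin\conv(A)$ for some $A$ of size $n-4$. Fewer than $n/4$ sets of size $n-4$ share an element, and a parallel copy of this element is a point in all their convex hulls. This proves~(ii). Finally, for a set of at most $n/8$ points $p$, the complement of the union of the sets $T_p$ has at least $n/2$ elements, and its convex hull contains none of these points. This proves~(iv).
\end{proof}

\section{A V\'amos configuration and proof of Theorem~\ref{thm:exact}}\label{sec:vamos}

It is classical that the V\'amos matroid is orientable~\cite{BL} and that some of its coplanar lines cannot be made to meet in any extension; see~\cite[Section~7.5]{BLSWZ} for such intersection properties. We arrange for a Tverberg point to be forced onto a missing intersection of this kind.

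\subsection{An oriented matroid with nine elements}

Consider the following points of $\R^3$, with coordinates $(x,y,z)$:
\[
\begin{array}{lllll}
a=(0,0,1), & b=(1,0,0), & c=(0,1,0), & f=(-1,-1,1), & e=(-1,-1,0),\\
a'=(0,0,-1), & b'=(2,0,0), & c'=(0,2,0), & f'=(-2,-2,2). &
\end{array}
\]
The pairs $L_a=\{a,a'\}$, $L_b=\{b,b'\}$, $L_c=\{c,c'\}$, and $L_f=\{f,f'\}$ span four lines through the origin, no three of them coplanar. The plane $x+z=0$ meets the configuration exactly in $H=L_c\cup L_f$, and no three points of $H$ are collinear. Let $\chi$ be the alternating sign function that agrees with the chirotope of the configuration, except that $\chi(c,c',f,f')=+$ instead of $0$.

\begin{lemma}\label{lem:nine}
The function $\chi$ is the chirotope of an acyclic oriented matroid $\N$ of rank four. The signs of the functions $x$, $y$, $x-y$, and $z$ are cocircuits of $\N$. No point of $\N$ lies in the closures of all three sets $L_a\cup L_b$, $L_a\cup L_c$, and $L_b\cup L_c$.
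\end{lemma}

\begin{proof}
The support of $\chi$ is the set of bases of a matroid, obtained by relaxing the circuit-hyperplane $H$~\cite[Section~1.5]{Oxl}. By~\cite[Theorem~3.6.2]{BLSWZ}, it remains to check the three-term Grassmann--Pl\"ucker relations. These hold if, for every pair $u,v$, the function $\chi(u,v,\cdot,\cdot)$ is the sign of the determinant on a configuration of vectors in the plane. Only pairs $u,v\in H$ are affected by the change. When such a pair is contracted in the original configuration, the two other elements of $H$ become nonzero vectors on a line that contains no other vector. Turning one of them slightly produces the new sign and changes no other.

A plane spanned by the configuration, other than that of $H$, contains at most two points of $H$. Its cocircuits are therefore unchanged. This covers the four functions in the statement. It also covers all facets of the convex hull, since the plane of $H$ separates $a$ from $a'$. Composing the nonnegative cocircuits of the facets shows that $\N$ is acyclic.

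By submodularity, if $\rk(I)+\rk(J)=\rk(I\cup J)+\rk(I\cap J)$, then any element of $\cl(I)\cap\cl(J)$ in an extension lies in $\cl(I\cap J)$. In $\N$, a union of two of the four pairs has rank three, except for $L_c\cup L_f$, which has rank four. A union of three of them has rank four. An element $p$ in the three closures of the statement thus lies in $\cl(L_a)$, $\cl(L_b)$, and $\cl(L_c)$. It then lies in $\cl(L_a\cup L_f)\cap\cl(L_b\cup L_f)$, and hence in $\cl(L_f)$. From $p\in\cl(L_c)\cap\cl(L_f)$ we get $p\in\cl(\varnothing)$, so $p$ is a loop.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exact}}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Whenever a point $p$ lies in the convex hulls of $r$ disjoint sets $A_1,\dots,A_r$, we shrink these sets so that each $(A_i,\{p\})$ is a circuit. They remain nonempty, as $p$ is not a loop.

Given an example for $(d,r)$, take its direct sum with an acyclic oriented matroid of rank one on $r-1$ parallel elements. The new elements form a positive cocircuit, so by Lemma~\ref{lem:depth} no $A_i$ can contain one of them. The same holds in every restriction. The sum is thus an example for $(d+1,r)$. It remains to treat the case $d=3$, $r\geq 4$, and the case $d=4$, $r=3$.

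\smallskip
\noindent{\em The case $d=3$ and $r\geq 4$.} Let $\M$ be obtained from $\N$ by replacing its elements with parallel copies, in the following numbers.
\[
\begin{array}{ccccccccc}
a & a' & b & b' & c & c' & e & f & f'\\ \hline
1 & r-1 & 1 & r-2 & 1 & r-2 & 1 & 1 & r-3
\end{array}
\]
It has $4r-3$ elements. Let $X_1$ be the set of copies of $b,b'$, let $X_2$ be that of $c,c'$, and let $X_3$ be that of $e,f,f'$. Let $Z^+$ be the set of copies of $a,f,f'$, and let $Z^-$ be that of $a'$. Each of these five sets has $r-1$ elements. The four cocircuits of Lemma~\ref{lem:nine} become $(X_1,X_3)$, $(X_2,X_3)$, $(X_1,X_2)$, and $(Z^+,Z^-)$.

Suppose that some restriction of $\M$ has a point $p$ in the convex hulls of disjoint sets $A_1,\dots,A_r$. By Lemma~\ref{lem:depth}, each $A_i$ meets all or none of $X_1,X_2,X_3$, and both or neither of $Z^+,Z^-$. A part that avoids $Z^+$ and $Z^-$ meets some $X_j$, hence meets $X_3$, and hence contains $e$. There is thus at most one such part. Since $|Z^+|=|Z^-|=r-1$, there is exactly one, and each of the other $r-1$ parts contains exactly one element of $Z^+$ and one of $Z^-$. It follows that the $r-1$ elements of $X_3$ lie in $r-1$ distinct parts. Each of these parts meets $X_1$ and $X_2$, so together they contain $X_1\cup X_2$.

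All elements are therefore used, and the restriction is $\M$ itself. By Lemma~\ref{lem:depth}, the lifts of the cocircuits given by $x$, $y$, and $z$ vanish at $p$. Their zero sets in $\M$ are spanned by $L_a\cup L_c$, $L_a\cup L_b$, and $L_b\cup L_c$, so $p$ lies in the closures of these three sets. Keeping one copy of each element, we obtain a contradiction with Lemma~\ref{lem:nine}.

\smallskip
\noindent{\em The case $d=4$ and $r=3$.} The table above would now give $f'$ multiplicity zero, so we hide this element in an extra dimension. Let $\N_2$ be $\N$ with $a'$ doubled, and let $E_0$ be the set of its nine elements other than $f'$. Add a coloop $g$ to $\N_2$. Then add the lexicographic extension $g'=[g^+,(f')^+]$, at which a cocircuit takes its sign at $g$ if that sign is nonzero, and its sign at $f'$ otherwise~\cite[Section~7.2]{BLSWZ}. Finally, delete $f'$. The resulting oriented matroid $\M$ has rank five and eleven elements, and it has the following properties.
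\begin{itemize}
\item Its restriction to $E_0$ is that of $\N_2$.
\item The set $\{g,g'\}$ is a positive cocircuit.
\item The contraction $\M/g$ is $\N_2$, with $g'$ in the role of $f'$.
\end{itemize}
The first two properties show that $\M$ is acyclic.

Suppose that a point $p$ of $\M$ lies in the convex hulls of three disjoint sets. By Lemma~\ref{lem:depth}, these sets avoid $\{g,g'\}$, so they are contained in $E_0$. On $E_0$, each of the cocircuits given by $x$, $y$, and $z$ has two positive and two negative elements. Applying Lemma~\ref{lem:depth} to the restriction to $E_0$, we find as before that $p$ lies in the closures of $L_a\cup L_c$, $L_a\cup L_b$, and $L_b\cup L_c$. This remains true after contracting $g$. Moreover, $p$ does not become a loop, since $p\in\cl(E_0)$ and $g\notin\cl(E_0)$. Deleting one copy of $a'$, we again contradict Lemma~\ref{lem:nine}.
\end{proof}

\end{document}
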